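\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}

\begin{document}

\title[Totally umbilical hypersurfaces]{Existence and finiteness of\\ totally umbilical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the totally umbilical hypersurfaces of an arbitrary Riemannian product, and we
find all metrics with a unit Killing field which admit a totally umbilical hypersurface
transverse to the field. This extends a theorem of Souam and Van der Veken and answers a
question they left open. We then prove that, near each point of a dense open set, any
Riemannian manifold of dimension $n+1\geq 4$ either is conformal to a product or has at most $n$
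totally umbilical hypersurfaces through each point. The bound is attained by compact manifolds
with a unit Killing field. In dimension three the same alternative holds with the bound $8$.
\end{abstract}

\keywords{totally umbilical, product manifold, Killing field, Weyl tensor, Cotton tensor}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper has its origin in two results of Souam and Van der Veken \cite{SV}. The first says
that a product $M^n\times\R$ has a totally umbilical hypersurface which is neither vertical nor
horizontal precisely where $M^n$ is a warped product over an interval. The second characterizes
the three-manifolds with a unit Killing field which contain totally geodesic surfaces. The
corresponding problem for totally umbilical surfaces was posed in \cite{SV} and left open.

Later work has dealt with special ambient spaces. De Lima and dos Santos \cite{LS} described
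the hypersurfaces in the first result as graphs over isoparametric families. Manzano and Souam
\cite{MS} completed the classification in homogeneous three-manifolds begun in \cite{ST}.
Products of two real space forms were treated, in any codimension, in \cite{MT,OT,JT}, and there
are partial results for products of complex space forms \cite{DSSV}. For a general metric, a
classical theorem of Schouten \cite{S} states that a manifold of dimension at least four is
conformally flat if every tangent hyperplane is tangent to a totally umbilical hypersurface.

We consider the following three questions.
\begin{enumerate}
\item What are the totally umbilical hypersurfaces of a product $M_1\times M_2$ of two
arbitrary Riemannian manifolds?
\item Which manifolds with a unit Killing field, of any dimension, contain totally umbilical
hypersurfaces?
\item How many totally umbilical hypersurfaces can pass through a point?
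\end{enumerate}

Theorem \ref{theo1} answers the first question. Apart from cylinders, such hypersurfaces exist
exactly where both factors are warped products over intervals and the two warping functions
satisfy an explicit relation. Theorem \ref{theo2} answers the second one by a local normal form.
In dimension three, a totally umbilical surface which is neither tangent nor orthogonal to the
Killing field $\xi$ exists exactly where
$$ g=\sin^2\theta\,(dx^2+dy^2)+\cos^2\theta\,dz^2,\qquad \theta=\theta(x,y-z),\qquad
\xi=\partial_y+\partial_z . $$
The metrics found in \cite{SV} are those for which $\theta$ depends on $x$ only.

Our main result, Theorem \ref{theo3}, concerns the third question and assumes no symmetry. Near
each point of a dense open subset, a Riemannian manifold of dimension $n+1$ is of one of two
types. Either it is conformal to a product, so that Section \ref{sec-product} gives all its
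totally umbilical hypersurfaces, or these hypersurfaces are the leaves of finitely many
foliations: at most $n$ if $n\geq3$, and at most $8$ if $n=2$. In the presence of a unit Killing
field it suffices to count hypersurfaces through a single, arbitrary point (Theorem
\ref{theo4}). In the last section we show that the bound $n$ is optimal for every $n\geq3$. We
do not determine the optimal bound for $n=2$; we only prove that it lies between $2$ and $8$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

All objects are of class $C^\infty$, and both factors of a product have positive dimension. Let
$(M,g)$ be a Riemannian manifold of dimension $n+1\geq3$ with Levi-Civita connection $\nabla$. A
hypersurface $\Sigma$ with unit normal $N$ is \emph{totally umbilical} if there is a function
$\lambda$ on $\Sigma$ such that
\begin{equation}\label{eq-umb}
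\nabla_XN=-\lambda X\qquad\text{for all } X\in T\Sigma .
\end{equation}
This property depends only on the conformal class of $g$.

We call a distribution $E$ \emph{umbilical at $p$} if, for every section $Z$ of $E^\perp$, the
map $X\mapsto(\nabla_XZ)^E$ is a multiple of the identity of $E_p$. The superscript denotes
orthogonal projection, and the map depends only on $Z(p)$. A distribution which is umbilical at
every point is integrable, because these maps are symmetric. If it has rank $n$, its leaves are
totally umbilical hypersurfaces.

Suppose that $E$ and $E^\perp$ are both umbilical, and take coordinates $(x_i,y_\alpha)$ adapted
to the two foliations. The $y_\alpha$-derivatives of the matrix
$g(\partial_{x_i},\partial_{x_j})$ are multiples of this matrix, and likewise with $x$ and $y$
interchanged. Hence, locally, $M=M_1\times M_2$, $E=TM_1$ and
\begin{equation}\label{eq-twisted}
g=e^{2u}\,(g_1+e^{2f}g_2),
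\end{equation}
where $g_i$ is a metric on $M_i$ and $u,f$ are functions on $M_1\times M_2$. This fact is well
known, see \cite{PR,BM}.

We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and identify symmetric bilinear forms with
endomorphisms. The Schouten tensor $P=\frac1{n-1}(\mathrm{Ric}-\frac{\mathrm{scal}}{2n}g)$ and
the Weyl tensor $W$ are related by
\begin{equation}\label{eq-weyl}
\begin{split}
R(X,Y)Z={}&W(X,Y)Z+P(Y,Z)X-P(X,Z)Y\\
&+\langle Y,Z\rangle PX-\langle X,Z\rangle PY .
\end{split}
\end{equation}
If $n=2$, we choose a local orientation and define the Cotton tensor $C$ by
$$ C(X\times Y,Z)=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z). $$
It is symmetric and trace-free, and a conformal change of the metric multiplies it by a positive
function. By the theorems of Weyl, Schouten and Cotton, $M$ is locally conformally flat if and
only if $W=0$ (for $n\geq3$) or $C=0$ (for $n=2$).

The next lemma collects standard consequences of the Codazzi equation. In homogeneous
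three-manifolds, the integrability condition leading to (3) was exploited in \cite{ST,MS}.

\begin{lemma}\label{lem-codazzi}
Let $\Sigma$ be a totally umbilical hypersurface and let $X,Y$ be tangent to $\Sigma$. Then:
\begin{itemize}
\item[(1)] $X(\lambda)=P(X,N)$ and $W(X,Y)N=0$.
\item[(2)] The germ of $\Sigma$ at a point $p$ is determined by $N(p)$ and $\lambda(p)$.
\item[(3)] If $n=2$, then $C(N,N)=0$ and $(\nabla_{N\times CN}C)(N,N)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{eq-umb} we get $R(X,Y)N=Y(\lambda)X-X(\lambda)Y$. A contraction gives
$\mathrm{Ric}(Y,N)=(n-1)Y(\lambda)$, and (1) follows from \eqref{eq-weyl}.

Along a unit speed geodesic $c$ of $\Sigma$ we have $\nabla_{c'}c'=\lambda N$,
$\nabla_{c'}N=-\lambda c'$ and $\lambda'=P(c',N)$. Uniqueness for this system of ordinary
differential equations gives (2).

Finally, by (1) and \eqref{eq-umb},
$$ 0=XY(\lambda)-YX(\lambda)-[X,Y](\lambda)=(\nabla_XP)(Y,N)-(\nabla_YP)(X,N). $$
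For $n=2$ this says that $C(N,N)=0$. Differentiating, we obtain
$(\nabla_XC)(N,N)=2\lambda\langle X,CN\rangle$, and we may take $X=N\times CN$.
\end{proof}

The words \emph{after shrinking} will mean that $M$ is replaced by a suitable non-empty open
subset. We shall need to know that subspaces defined by algebraic conditions vary smoothly after
shrinking. We use three facts from \cite[Chapters 2 and 9]{BCR}. A set defined by polynomial
equations, inequalities and quantifiers is semialgebraic. The members of a semialgebraic family
of finite sets have bounded cardinality. The domain of a semialgebraic map is a finite disjoint
union of embedded smooth submanifolds, on each of which the map is smooth.

\begin{lemma}\label{lem-select}
Let $A\subset\R^a\times\R^b$ be a semialgebraic set whose fibers $A_t\subset\R^b$ are finite,
and let $F:M\to\R^a$ be smooth. After shrinking, there are $k\geq0$ smooth maps
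$z_1,\dots,z_k$, with distinct values at every point, such that
$A_{F(p)}=\{z_1(p),\dots,z_k(p)\}$ for all $p$.
\end{lemma}

\begin{proof}
Order each fiber lexicographically. By the facts above, $\R^a$ is a finite union of embedded
submanifolds, over each of which the fibers have constant cardinality and their elements depend
smoothly on $t$. The preimages under $F$ of these submanifolds are finitely many locally closed
sets covering $M$. One of them is somewhere dense and, being locally closed, has an interior
point.
\end{proof}

In our applications, $F$ lists the components of some tensors in a local orthonormal frame, and
the elements of $A_{F(p)}$ are subspaces of $T_pM$, represented by their orthogonal projections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Totally umbilical hypersurfaces of manifolds of type $M_1\times M_2$}\label{sec-product}

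Let $M=M_1\times M_2$ carry the product metric $g_1+g_2$ and let $\pi_i$ be the projections. We
call a hypersurface \emph{oblique} at a point if its normal there is tangent to neither factor.

If the normal is everywhere tangent to $M_1$, the hypersurface is locally a cylinder
$S\times M_2$. Its shape operator vanishes on $TM_2$, so it is totally umbilical if and only if
$S$ is totally geodesic in $M_1$. The same holds with the factors interchanged. It remains to
study oblique points. As in \cite{SV}, the idea is to project the normal to a closed conformal
field and to use the following known fact (compare \cite[Proposition 2]{SV}).

\begin{lemma}\label{lem-closed}
Let $V$ be a vector field without zeros on a Riemannian manifold, such that
$\nabla V=\phi\,\id$ for some function $\phi$. Then locally the metric is $dr^2+f(r)^2h$, with
$f>0$ and $h$ independent of $r$, and $V=f(r)\partial_r$. Conversely, such a metric satisfies
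$\nabla(f\partial_r)=f'\,\id$.
\end{lemma}

\begin{proof}
Locally $V=\mathrm{grad}\,u$, and $d|V|^2=2\phi\,du$. So $f=|V|$ is a function of $u$. Define
$r$ by $dr=du/f$. Then $|dr|=1$ and $\phi=df/dr$. The metric is $dr^2+h_r$, and
$\nabla V=\phi\,\id$ gives $\partial_rh_r=2(f'/f)h_r$. Hence $h_r=f^2h$. The converse follows
from $\nabla_{\partial_r}\partial_r=0$ and $\nabla_X\partial_r=(f'/f)X$ for $X\perp\partial_r$.
\end{proof}

In dimension one, here and below, the term $f^2h$ is absent and $f$ is an arbitrary positive
function.

\begin{theorem}\label{theo1}
The product $M_1\times M_2$ has a totally umbilical hypersurface which is oblique at $(p_1,p_2)$
if and only if the following conditions hold.
\begin{itemize}
\item[(i)] Near $p_i$ one can write $g_i=dr_i^2+f_i(r_i)^2h_i$, with $f_i>0$ and $r_i(p_i)=0$,
for $i=1,2$.
\item[(ii)] This can be done in such a way that the functions $u_i=\int_0^{r_i}f_i$ satisfy
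$$ f_1^2=F(u_1),\qquad f_2^2=1-F(u_2) $$
for some smooth function $F$, defined near $0$, with values in $(0,1)$.
\end{itemize}
Near $(p_1,p_2)$, these hypersurfaces are exactly the sets $\{u_1=u_2\}$ obtained from such data.
\end{theorem}

\begin{proof}
Let $\Sigma$ be such a hypersurface and write $N=N_1+N_2$. Since $N_1$ and $N_2$ do not vanish
at $(p_1,p_2)$, both $\pi_i|_\Sigma$ are submersions near this point. The splitting of $TM$ is
parallel, so \eqref{eq-umb} gives
\begin{equation}\label{eq-split}
\nabla_XN_i=-\lambda\,d\pi_i(X)\qquad\text{for all }X\in T\Sigma .
\end{equation}
Along a connected fiber of $\pi_1|_\Sigma$, the field $N_1$ takes its values in a fixed tangent
space of $M_1$, and it is constant by \eqref{eq-split}. Thus, locally, $N_1=V_1\circ\pi_1$ for a
vector field $V_1$ on $M_1$. In the same way $N_2=-V_2\circ\pi_2$. By \eqref{eq-split},
$\nabla V_i$ is a multiple of the identity at every point. Lemma \ref{lem-closed} yields (i),
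with $V_i=f_i\partial_{r_i}=\mathrm{grad}\,u_i$.

Along $\Sigma$ the gradient of $u_1-u_2$ equals $N$. Therefore $\Sigma=\{u_1=u_2\}$ near
$(p_1,p_2)$, and the common value of $u_1$ and $u_2$ on $\Sigma$ ranges over a neighborhood of
$0$. Write $f_i^2=F_i(u_i)$. Then $|N|=1$ gives $F_1+F_2=1$, which is (ii).

Conversely, assume (i) and (ii). Then $N=f_1\partial_{r_1}-f_2\partial_{r_2}$ is a unit normal
of $\{u_1=u_2\}$. Differentiating (ii) gives $f_1'=\frac12F'(u_1)$ and $f_2'=-\frac12F'(u_2)$.
By Lemma \ref{lem-closed}, equation \eqref{eq-umb} holds with $\lambda=-\frac12F'(u_1)$.
\end{proof}

\begin{remark}
If $M_2$ is an interval, (ii) is no restriction: rescale $f_1$ and $h_1$ so that $f_1<1$, define
$F$ by the first equation and solve $u_2'=\sqrt{1-F(u_2)}$. This recovers the characterization
in \cite[Theorem 1]{SV}. If both factors have dimension at least two, (ii) is a restriction. It
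forces the radial curvatures $-f_i''/f_i$ of the factors to be opposite along the hypersurface.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Totally umbilical hypersurfaces in a space\\ admitting a unit Killing field}

Let $\xi$ be a unit Killing field on $M$. Locally, its orbits are the fibers of a Riemannian
submersion $\pi:M\to B$. On any hypersurface, the set where $\xi$ is transverse and the interior
of the set where $\xi$ is tangent have dense union, so we treat these two situations.

\begin{theorem}\label{theo2}
Let $M$ carry a unit Killing field $\xi$ and let $p\in M$.
\begin{itemize}
\item[(1)] A hypersurface everywhere tangent to $\xi$ is totally umbilical if and only if it is
locally $\pi^{-1}(S)$, with $S$ totally geodesic in $B$, and $\nabla_N\xi=0$ along it. It is
then totally geodesic.
\item[(2)] There is a totally umbilical hypersurface transverse to $\xi$ at $p$ if and only if a
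neighborhood of $p$ can be written as $\Sigma\times I$, with $\xi=\partial_t$ and
\begin{equation}\label{eq-shift}
g=h+2\,T^\flat dt+dt^2,
\end{equation}
where $h$ is a metric on $\Sigma$, $T$ is a conformal vector field of $(\Sigma,h)$ with $|T|<1$,
and $T^\flat=h(T,\cdot)$.
\item[(3)] There is a totally umbilical hypersurface which is neither tangent nor orthogonal to
$\xi$ at $p$ if and only if there are coordinates $(x,y,z)\in\R^{n-1}\times\R\times\R$ around $p$
with $\xi=\partial_y+\partial_z$ and
\begin{equation}\label{eq-normal}
g=\sin^2\theta\,\big(h_0+(dy+\alpha)^2\big)+\cos^2\theta\,dz^2 .
\end{equation}
Here $h_0$ is a metric and $\alpha$ a one-form in the variables $x$, and $\theta=\theta(x,v)$ is
an arbitrary function of $x$ and $v=y-z$ with values in $(0,\pi/2)$. For $n=2$ one can take
$h_0=dx^2$ and $\alpha=0$.
\end{itemize}
The hypersurfaces in {\rm(2)} and {\rm(3)} are locally the level sets of $t$, respectively $z$,
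in such presentations. In {\rm(3)} they have $\lambda=\theta_v/\sin\theta$ for the normal
$N=\partial_z/\cos\theta$.
\end{theorem}

\begin{proof}
Denote the second fundamental form by $\sigma(X,Y)=-\langle\nabla_XN,Y\rangle$.

\medskip

(1) The hypersurface is locally $\pi^{-1}(S)$ for some $S\subset B$, and on horizontal vectors
$\sigma$ is the second fundamental form of $S$. Moreover
$\sigma(X,\xi)=\langle\nabla_X\xi,N\rangle=-\langle\nabla_N\xi,X\rangle$, and $\nabla_N\xi$ is
orthogonal to $N$. Since $\nabla_\xi\xi=-\frac12\mathrm{grad}|\xi|^2=0$, we have
$\sigma(\xi,\xi)=0$. So $\sigma$ is a multiple of the metric only if it vanishes, and the claim
follows.

\medskip

(2) Let $\Sigma$ be any hypersurface transverse to $\xi$, with induced metric $h$. Write
$\xi=T+\nu N$ with $T$ tangent to $\Sigma$, so that $\nu\neq0$ and $|T|<1$. The flow of $\xi$
identifies a neighborhood of $p$ with $\Sigma\times I$. As it consists of isometries, $g$ takes
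the form \eqref{eq-shift}. The Killing equation, evaluated on vectors tangent to $\Sigma$, is
the familiar identity
\begin{equation}\label{eq-lie}
\mathcal L_Th=2\nu\sigma .
\end{equation}
Hence $\Sigma$ is totally umbilical if and only if $T$ is conformal. This proves both
implications.

\medskip

(3) This is the case $T(p)\neq0$ of (2). Choose coordinates $(x,v)$ on $\Sigma$ with
$T=\partial_v$ and put $|T|=\sin\theta$. The field $T$ is conformal and has length one for the
metric $h/\sin^2\theta$. So the coefficients of this metric do not depend on $v$, that is,
$$ h=\sin^2\theta\,\big(h_0+(dv+\alpha)^2\big),\qquad T^\flat=\sin^2\theta\,(dv+\alpha). $$
If $n=2$, then $\alpha$ is locally exact and can be absorbed in $dv$, and $x$ can be taken to be
arc length for $h_0$. Substituting in \eqref{eq-shift}, we find
$$ g=\sin^2\theta\,\big(h_0+(dv+dt+\alpha)^2\big)+\cos^2\theta\,dt^2 . $$
With $y=v+t$ and $z=t$ this is \eqref{eq-normal}. Conversely, the inverse substitution turns
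\eqref{eq-normal} into \eqref{eq-shift} with the conformal field $T=\partial_v$. Finally,
$\mathcal L_Th=2\theta_v\cot\theta\,h$ and $\nu=\cos\theta$, so \eqref{eq-lie} gives $\lambda$.
\end{proof}

\begin{remark}
Let $n=2$. The surfaces in (3) are totally geodesic exactly when $\theta=\theta(x)$, and a
change of $x$ then gives the metric of \cite[Theorem 2]{SV}. In general, define $\tau$ by
$\nabla_X\xi=\tau\,X\times\xi$, as in \cite{SV}. From
$\xi^\flat\wedge d\xi^\flat=\theta_x\sin2\theta\,dx\wedge dy\wedge dz$ we get
$|\tau|=|\theta_x|/\sin\theta$. For example, $\log\tan(\theta/2)=x+v^2$ gives $|\tau|=1$ and
$\lambda=2v$. This metric does not have constant curvature, by Lemma \ref{lem-codazzi}(1). So the
non-existence theorem of \cite{ST} for homogeneous spaces with $\tau\neq0$ does not extend to
all spaces of non-constant curvature with constant $\tau\neq0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

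\section{Totally umbilical hypersurfaces through a point}

Theorem \ref{theo2} does not tell in how many ways a given metric can be put in normal form. We
now study this problem on an arbitrary Riemannian manifold. We say that a hypersurface is
\emph{subordinate} to a distribution $E$ if its normal lies in $E$ at each of its points. We
first count the hypersurfaces subordinate to a proper distribution, and then use the curvature
to produce such distributions.

\begin{lemma}\label{lem-twisted}
Let $g$ be given by \eqref{eq-twisted} on a product of coordinate balls, and suppose that
$E=TM_1$ has rank at least two. Put
$$ K_p=\{X\in E_p \mid X(\partial_{y_\alpha}f)=0\text{ for all }\alpha\}. $$
Then the normal of any totally umbilical hypersurface subordinate to $E$ lies in $K$. If $K=E$
everywhere, then $g$ is conformal to a product metric.
\end{lemma}

\begin{proof}
We may assume that $u=0$. The hypersurface is tangent to $TM_2$, so it is locally $S\times M_2$
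with $\dim S\geq1$, and $N$ is the unit normal of $S$ in $(M_1,g_1)$. For $X$ tangent to $S$ and
$Z$ tangent to $M_2$, we have
$$ \nabla_XN=\nabla^{M_1}_XN,\qquad \nabla_ZN=N(f)Z . $$
By the first equation, $\lambda$ does not depend on $y$. By the second one, $\lambda=-N(f)$. As
$N$ does not depend on $y$ either, $N(\partial_{y_\alpha}f)=0$.

If $K=E$, then $f=f_1(x)+f_2(y)$ and $g$ is conformal to $e^{-2f_1}g_1+e^{2f_2}g_2$.
\end{proof}

\begin{proposition}\label{prop-refine}
Suppose that no non-empty open subset of $M$ is conformal to a Riemannian product, and let $E$
be a distribution of rank $r\leq n$. After shrinking, there are linearly independent line fields
$L_1,\dots,L_k\subset E$, with $0\leq k\leq r$, such that each $L_i^\perp$ is umbilical and every
connected totally umbilical hypersurface subordinate to $E$ is subordinate to one of the $L_i$.
\end{proposition}

\begin{proof}
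We use induction on $r$, the case $r=0$ being trivial. For sections $X,Y$ of $E$ and $Z$ of
$E^\perp$, define endomorphisms $A_Y$ of $E^\perp$ and $B_Z$ of $E$ by
$$ A_YZ=(\nabla_ZY)^{E^\perp},\qquad \langle B_ZY,X\rangle=\langle Y,\nabla_XZ\rangle . $$
Both are tensorial. The distribution $E^\perp$ is umbilical if and only if all $A_Y$ are
multiples of the identity, and $E$ is umbilical if and only if all $B_Z$ are. For a linear form
$\mu$ on $E_p^\perp$, consider the subspace
$$ E_p^\mu=\{Y\in E_p \mid A_Y\in\R\,\id\ \text{ and }\ B_ZY=\mu(Z)Y\text{ for all }
Z\in E_p^\perp\}. $$
The non-zero spaces $E_p^\mu$ are linearly independent. Indeed, finitely many distinct forms take
distinct values at some $Z$, and the corresponding spaces lie in distinct eigenspaces of $B_Z$.
By Lemma \ref{lem-select}, after shrinking, these spaces form linearly independent smooth
distributions $E_1,\dots,E_s\subset E$, possibly with $s=0$.

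Let $\Sigma$ be connected, totally umbilical and subordinate to $E$. Since $E^\perp$ is tangent
to $\Sigma$, we have $A_N=-\lambda\,\id$. If $X\in E$ is orthogonal to $N$, then $X$ is tangent
to $\Sigma$ and
$$ \langle B_ZN,X\rangle=-\langle\nabla_XN,Z\rangle=\lambda\langle X,Z\rangle=0 . $$
So $N$ is an eigenvector of every $B_Z$, and at each point it lies in some $E_j$. By
connectedness, $\Sigma$ is subordinate to a single $E_j$.

If all $E_j$ have rank less than $r$, we apply the induction hypothesis to each of them in turn
and collect the resulting line fields. Otherwise $s=1$ and $E_1=E$, so that both $E$ and
$E^\perp$ are umbilical. If $r=1$, we take $L_1=E$. If $r\geq2$, we shrink $M$ to a chart as in
Lemma \ref{lem-twisted}. By hypothesis, $K\neq E$ at some point. Near a point where its dimension
is minimal, $K$ is a smooth distribution of rank less than $r$. Every totally umbilical
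hypersurface subordinate to $E$ is subordinate to $K$, and we apply the induction hypothesis to
$K$.
\end{proof}

By Lemma \ref{lem-codazzi}(1), the components of $W$ with an odd number of normal entries vanish
along a totally umbilical hypersurface. In other words, the reflection in the tangent hyperplane
preserves $W$. This point of view comes from the study of purely electric Weyl tensors in
relativity, see \cite{HOW,K}. The next lemma is a Riemannian counterpart of the description in
\cite{HOW} of the timelike directions with this property.

\begin{lemma}\label{lem-weyl}
Suppose that $W_p\neq0$. Let $\mathcal N\subset T_pM$ consist of $0$ and of all $N\neq0$ such
that the reflection in $N^\perp$ preserves $W_p$. Then $\mathcal N$ is a union of mutually
orthogonal proper subspaces of $T_pM$.
\end{lemma}

\begin{proof}
Let $N,N'\in\mathcal N$ span lines making an angle $\omega\in(0,\pi/2)$. Let $\Pi$ be the plane
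they span and let $r_t$ be the rotation of $\Pi$ through $t$, extended by the identity on
$\Pi^\perp$. The product of the two reflections is $r_{\pm2\omega}$, so $r_{2\omega}$ preserves
$W_p$. The eigenvalues of $r_t$ on $\Lambda^2T_pM\otimes\C$ are $1$ and $e^{\pm it}$. As $W_p$
belongs to $\Lambda^2\otimes\Lambda^2$, we can write
$$ r_t\cdot W_p=\sum_{j=-2}^{2}e^{ijt}\,W_j , $$
where the $W_j$ lie in independent weight spaces. Since $e^{2i\omega}\neq1$ and
$e^{4i\omega}\neq1$, only $W_0$ can be non-zero. Thus every $r_t$ preserves $W_p$. Conjugating
the reflection in $N^\perp$ by $r_t$, we obtain $\Pi\subset\mathcal N$.

Now let $V$ be a maximal linear subspace contained in $\mathcal N$ and let $N\in\mathcal N$ not
be orthogonal to $V$. By the above, $Y+sN\in\mathcal N$ for all $s\in\R$ and all $Y\in V$ with
$\langle Y,N\rangle\neq0$. These vectors are dense in $V+\R N$ and $\mathcal N$ is closed, so
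$N\in V$ by maximality. Hence $\mathcal N\subset V\cup V^\perp$, and distinct maximal subspaces
are orthogonal. Finally, if $V=T_pM$, then $W_p$ is invariant under the orthogonal group. It then
has constant sectional curvature and, being trace-free, vanishes.
\end{proof}

In dimension three we use instead the two homogeneous polynomials on $T_pM$ provided by Lemma
\ref{lem-codazzi}(3):
$$ q(X)=C(X,X),\qquad Q(X)=(\nabla_{X\times CX}C)(X,X). $$

\begin{lemma}\label{lem-cotton}
Let $n=2$ and suppose that $\det C$ has no zeros. After shrinking, the common zeros of $q$ and
$Q$ form at most eight lines in each tangent space.
\end{lemma}

\begin{proof}
The conic $q=0$ is irreducible and $Q$ has degree four. By B\'ezout's theorem, it suffices to
find a non-empty open set on which $q$ does not divide $Q$.

Since $C$ is trace-free and invertible, one eigenvalue $c_3$ has sign opposite to the other two,
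$c_1$ and $c_2$. It is simple, so locally it has a smooth unit eigenvector field $e_3$. We claim
that $e_3^\perp$ is umbilical at every point $p$ at which $q$ divides $Q$.

Complete $e_3(p)$ to a positive orthonormal eigenbasis and put
$C_{ijk}=(\nabla_{e_i}C)(e_j,e_k)$, $d_1=c_3-c_2$, $d_2=c_1-c_3$ and $d_3=c_2-c_1$. Then
$d_1d_2\neq0$. For $X=\sum x_ie_i$ we have $q=\sum c_ix_i^2$ and
$$ Q=\sum_{j,k}\big(d_1x_2x_3\,C_{1jk}+d_2x_3x_1\,C_{2jk}+d_3x_1x_2\,C_{3jk}\big)x_jx_k . $$
As $Q$ has no terms $x_i^4$, the quotient $Q/q$ has the form $a_1x_2x_3+a_2x_3x_1+a_3x_1x_2$.
The coefficients of $x_2^2x_3^2$ and $x_1^2x_3^2$ then give $C_{123}=C_{213}=0$. Those of
$x_1^3x_2$, $x_1x_2^3$ and $x_1x_2x_3^2$ give
\begin{gather*}
d_3C_{311}=a_3c_1,\qquad d_3C_{322}=a_3c_2,\\
d_3C_{333}+2d_1C_{113}+2d_2C_{223}=a_3c_3 .
\end{gather*}
Both $C$ and $\nabla_{e_3}C$ are trace-free, so the sum of these equations yields
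$d_1C_{113}+d_2C_{223}=0$. On the other hand, differentiating $Ce_3=c_3e_3$ gives
$C_{ij3}=(c_3-c_j)s_{ij}$ for $i,j\in\{1,2\}$, where
$s_{ij}=\langle\nabla_{e_i}e_3,e_j\rangle$. Therefore $s_{12}=s_{21}=0$ and
$d_1d_2(s_{22}-s_{11})=0$, which proves the claim.

If $e_3^\perp$ were umbilical everywhere, Lemma \ref{lem-codazzi}(3), applied to its leaves,
would give $c_3=0$. So the open set on which it is not umbilical is non-empty, and there $q$ does
not divide $Q$.
\end{proof}

We are ready to prove the main result. Put $k_2=8$, and $k_n=n$ for $n\geq3$.

\begin{theorem}\label{theo3}
Let $M$ be a Riemannian manifold of dimension $n+1\geq3$. Every point of a dense open subset of
$M$ has a neighborhood $U$ with one of the following properties.
\begin{itemize}
\item[(i)] $U$ is conformal to a Riemannian product.
\item[(ii)] $U$ carries $k$ pairwise transverse foliations by totally umbilical hypersurfaces,
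with $0\leq k\leq k_n$, and every connected totally umbilical hypersurface of $U$ is an open
subset of a leaf of one of them. If $n\geq3$, the normals of these foliations are linearly
independent.
\end{itemize}
\end{theorem}

\begin{proof}
It is enough to show that every non-empty open set contains a non-empty open set with property
(i) or (ii). We may thus assume that no non-empty open subset of $M$ is conformal to a product,
and prove that (ii) holds after shrinking. In particular, no non-empty open subset is
conformally flat.

\medskip

\emph{First case: $n\geq3$.} After shrinking, $W$ has no zeros. By Lemma \ref{lem-select}, we may
also assume that the non-zero maximal subspaces of Lemma \ref{lem-weyl} form smooth
distributions $V_1,\dots,V_s$. They are mutually orthogonal and have rank at most $n$. Every
connected totally umbilical hypersurface is subordinate to one of them.

Apply Proposition \ref{prop-refine} to each $V_j$. We obtain linearly independent line fields
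$L_1,\dots,L_k$, each contained in some $V_j$, such that the $L_i^\perp$ are umbilical and every
connected totally umbilical hypersurface is an open subset of a leaf of some $L_i^\perp$. It
remains to exclude $k=n+1$.

If $k=n+1$, then $TM=V_1\oplus\dots\oplus V_s$ with $s\geq2$, and each $V_j$ is spanned by the
$L_i$ it contains. One of $V_1$ and $V_1^\perp$ has rank at least two; call it $E$. Both $E$ and
$E^\perp$ are non-zero and are spanned by some of the $L_i$. Let $N_i$ be a local unit section of
$L_i\subset E$. For $Z\in E^\perp\subset L_i^\perp$ we have $\nabla_ZN_i=-\lambda_iZ$. Since
these $N_i$ span $E$, the distribution $E^\perp$ is umbilical. In the same way $E$ is umbilical,
so Lemma \ref{lem-twisted} applies. For $L_i\subset E$, the leaves of $L_i^\perp$ are subordinate
to $E$, whence $L_i\subset K$. It follows that $K=E$ and that $g$ is locally conformal to a
product, a contradiction.

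\medskip

\emph{Second case: $n=2$ and $\det C\not\equiv0$.} By Lemmas \ref{lem-cotton} and
\ref{lem-select}, after shrinking, the common zeros of $q$ and $Q$ form at most eight smooth line
fields, distinct at every point. By Lemma \ref{lem-codazzi}(3), every connected totally umbilical
surface is subordinate to one of them. Applying Proposition \ref{prop-refine} to each of these
line fields gives (ii).

\medskip

\emph{Third case: $n=2$ and $\det C\equiv0$.} After shrinking, $C$ has no zeros. Its eigenvalues
are $c,-c,0$, so the cone $q=0$ is the union of two distinct planes. After shrinking, they form
smooth distributions $E$ and $E'$. Proposition \ref{prop-refine} provides at most two line fields
in each, all with umbilical orthogonal complement. After shrinking again, any two of these line
fields coincide everywhere or nowhere.

Let $\Sigma$ be a connected totally umbilical surface. The open subset of $\Sigma$ where
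$N\notin E'$ is subordinate to $E$, and the interior of its complement is subordinate to $E'$.
The union of these two sets is dense in $\Sigma$. By continuity, $N$ lies everywhere in the union
of our line fields, and by connectedness it lies in a single one. So (ii) holds with $k\leq4$.
\end{proof}

A Killing field moves a transverse hypersurface through a whole neighborhood. This turns Theorem
\ref{theo3} into a statement about an arbitrary point, in the spirit of \cite[Theorem 3]{SV},
which concerns totally geodesic surfaces in dimension three.

\begin{theorem}\label{theo4}
Let $M$ carry a unit Killing field $\xi$, and let $\Sigma_1,\dots,\Sigma_k$ be totally umbilical
hypersurfaces through a point $p$, transverse to $\xi$ and with distinct germs at $p$.
\begin{itemize}
\item[(1)] If $k>k_n$, then a dense open subset of some neighborhood of $p$ is locally conformal
to a Riemannian product.
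\item[(2)] Let $n\geq3$. If the normals at $p$ span $T_pM$ and cannot be divided into two
non-empty mutually orthogonal families, then $M$ is conformally flat near $p$.
\end{itemize}
\end{theorem}

\begin{proof}
The images of $\Sigma_i$ under the flow of $\xi$ foliate a neighborhood of $p$ by totally
umbilical hypersurfaces. Let $N_i$ be their unit normal with $\langle N_i,\xi\rangle>0$ and let
$\lambda_i$ be the corresponding function in \eqref{eq-umb}.

(1) By Lemma \ref{lem-codazzi}(2), the pairs $(N_i,\lambda_i)$ are distinct at $p$, and hence at
all nearby points. So $k$ distinct germs pass through each point of a neighborhood of $p$. No
non-empty open subset of this neighborhood has property (ii) of Theorem \ref{theo3}.

(2) Both conditions on the $N_i$ persist near $p$. At a nearby point with $W\neq0$, the second
condition would place all $N_i$ in a single one of the proper subspaces of Lemma \ref{lem-weyl},
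contrary to the first. So $W=0$ near $p$.
\end{proof}

\begin{remark}
For a three-manifold with $\det C\neq0$, the proof of Theorem \ref{theo3} gives an intrinsic
test on a dense open set. One solves the algebraic equations $q(N)=Q(N)=0$ and keeps those of the
at most eight line fields whose orthogonal complement is umbilical. A surface transverse to a
Killing field is always detected in this way, because its images under the flow fill an open set.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Properties of the exceptional and the extremal spaces}

We first make the conclusion of Theorem \ref{theo4}(1) explicit for three-manifolds which are not
conformally flat. In a product $S\times I$ of a surface and an interval, the cylinders over
geodesics are totally geodesic. So $q$ vanishes on $TS$ by Lemma \ref{lem-codazzi}(3), and
$\det C=0$. This obstruction to being conformal to a product appears in \cite{AFGR}.

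\begin{proposition}\label{prop-except}
Let $g$ be conformal to a product metric $g_S+dz^2$ on $S\times I$, where $S$ is a surface, and
suppose that $C$ has no zeros. A vector field $\xi$ is a unit Killing field of $g$ if and only
if, locally,
$$ \xi=X+(az+b)\partial_z,\qquad g=\frac{g_S+dz^2}{g_S(X,X)+(az+b)^2}, $$
where $a,b\in\R$ and $X$ is a vector field on $S$ with $\mathcal L_Xg_S=2a\,g_S$.
\end{proposition}

\begin{proof}
The cone $q=0$ consists of two distinct planes, one of which is $TS$. The local flow of a Killing
field $\xi$ preserves the cone. By continuity it preserves $TS$, and hence also $TS^\perp$. Thus
$\xi=X+\varphi(z)\partial_z$ for a field $X$ on $S$. Since $\xi$ is conformal for the product
metric, $\mathcal L_Xg_S=2\varphi'(z)g_S$, so $\varphi'$ is constant. The condition
$g(\xi,\xi)=1$ determines the conformal factor. Conversely, the given field is conformal and has
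constant length for $g$, so it is Killing.
\end{proof}

We finally show that the number $k_n=n$ in Theorems \ref{theo3} and \ref{theo4} cannot be lowered
for $n\geq3$, and that $k_2$ cannot be replaced by $1$. On the torus $(\R/2\pi\Z)^{n+1}$, with
coordinates $(x,y_1,\dots,y_n)$, put $\rho(t)=2+\cos t$ and
$$ g_0=dx^2+\sum_{i=1}^n\rho(x-y_i)^2\,dy_i^2,\qquad
\xi=\partial_x+\sum_{i=1}^n\partial_{y_i},\qquad g=\frac{g_0}{g_0(\xi,\xi)} . $$

\begin{proposition}\label{prop-sharp}
For every $n\geq2$, the field $\xi$ is a unit Killing field of $g$, and the level sets of
$y_1,\dots,y_n$ form $n$ foliations by totally umbilical hypersurfaces transverse to $\xi$. No
non-empty open subset of the torus is conformal to a Riemannian product.
\end{proposition}

\begin{proof}
The flow of $\xi$ preserves $g_0$ and $g_0(\xi,\xi)$. The level sets of $y_i$ are totally
geodesic for $g_0$, because $g_0$ is diagonal and only the coefficient of $dy_i^2$ depends on
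$y_i$. This proves the first statement.

For the second one we work with $g_0$. Put $t_i=x-y_i$, $\beta=\rho'/\rho$ and
$\gamma=\rho''/\rho$, and let a subscript $i$ on $\rho$, $\beta$, $\gamma$ denote evaluation at
$t_i$. In the orthonormal frame $e_0=\partial_x$, $e_i=\partial_{y_i}/\rho_i$, the only non-zero
covariant derivatives are $\nabla_{e_i}e_0=\beta_ie_i$ and $\nabla_{e_i}e_i=-\beta_ie_0$. It
follows that the curvature operator is diagonal in the basis $e_a\wedge e_b$, with sectional
curvatures
$$ \kappa_{0i}=-\gamma_i,\qquad \kappa_{ij}=-\beta_i\beta_j\qquad(1\leq i\neq j\leq n). $$
So $P$ is diagonal, with entries $P_a$, and $W$ acts on $e_a\wedge e_b$ with eigenvalue
$w_{ab}=\kappa_{ab}-P_a-P_b$. All these functions are real analytic.

\medskip

Let $n\geq3$. The functions $\kappa_{ab}$, $a<b$, are linearly independent over $\R$, as one sees
by applying first $\partial_{t_i}\partial_{t_j}$ and then $\partial_{t_i}$ to a linear relation.
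For distinct $a,b,c$ we have
$$ w_{ab}-w_{ac}=\kappa_{ab}-\kappa_{ac}-\frac1{n-1}\sum_{d\neq b,c}(\kappa_{db}-\kappa_{dc}), $$
and here $\kappa_{ab}$ has the coefficient $\frac{n-2}{n-1}\neq0$. So all these differences are
non-zero on a dense open set. There, each eigenspace of $W$ is spanned by bivectors
$e_a\wedge e_b$ with pairwise disjoint index pairs. Hence the only decomposable eigenvectors of
$W$ are the multiples of the $e_a\wedge e_b$.

Suppose that an open subset of this set is conformal to a product $M_1\times M_2$, with
$\dim M_1\geq2$. At any point, choose orthonormal bases $(X_i)$ of $TM_1$ and $(Z_\alpha)$ of
$TM_2$ which diagonalize the Schouten tensor of the product metric. For this metric
$R(X_i,Z_\alpha)=0$, so by \eqref{eq-weyl} each $X_i\wedge Z_\alpha$ is an eigenvector of $W$.
The eigenspaces of $W$ are conformally invariant, so $X_i$ and $Z_\alpha$ span a coordinate
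plane. Taking $i=1,2$, we see that $Z_\alpha$ lies in two distinct coordinate planes and is
therefore a coordinate direction.

Thus $TM_2$ and $TM_1$ are spanned by complementary sets of coordinate fields, and the
corresponding coordinates are local coordinates on the factors. Choose $i$ such that
$\partial_{y_i}$ and $\partial_x$ are tangent to different factors. Then
$$ \rho(x-y_i)^2=\frac{g_0(\partial_{y_i},\partial_{y_i})}{g_0(\partial_x,\partial_x)} $$
is the quotient of a function independent of $x$ by a function independent of $y_i$. So
$(\log\rho)''$ vanishes on an interval, which is false.

\medskip

Let $n=2$. It suffices to show that $\det C\neq0$ on a dense set. By Lemma
\ref{lem-codazzi}(3), $C(e_1,e_1)=C(e_2,e_2)=0$, and then $C(e_0,e_0)=0$ as well. So $\det C$ is
twice the product of the three off-diagonal entries. We have
$2P_0=\beta_1\beta_2-\gamma_1-\gamma_2$ and $2P_1=\gamma_2-\gamma_1-\beta_1\beta_2$, and for
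$a\neq b$,
$$ C(e_a\times e_b,e_b)=e_a(P_b)-(P_a-P_b)\langle\nabla_{e_b}e_a,e_b\rangle . $$
This gives
\begin{align*}
\pm2\rho_1\,C(e_0,e_2)&=\gamma_1'-\beta_1'\beta_2,\\
\pm2\,C(e_1,e_2)&=\gamma_2'-\gamma_1'-\beta_1'\beta_2-\beta_1\beta_2'
-2\beta_1(\beta_1\beta_2-\gamma_2).
\end{align*}
At $t_1=0$ the right-hand sides equal $\frac13\beta_2$ and $(\frac13-\frac2{\rho_2})\beta_2$. So
these two entries do not vanish identically, and by symmetry neither does $C(e_0,e_1)$. The claim
follows by analyticity.
\end{proof}

\begin{remark}
Let $n\geq3$. By Theorem \ref{theo4}, exactly $n$ germs of totally umbilical hypersurfaces
transverse to $\xi$ pass through each point of this torus. In addition, the hypersurfaces
$\{y_i=y_j\}$ are totally geodesic, being fixed point sets of isometries, and they are tangent to
$\xi$. Hence neither the restriction to a dense open set in Theorem \ref{theo3} nor the
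transversality in Theorem \ref{theo4}(1) can be dropped.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
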